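\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Drag force beyond the Born approximation and dry friction in the supersolid stripe phase of a spin-orbit-coupled Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An obstacle crossing the stripes of a supersolid spin-orbit-coupled Bose gas loses energy at any speed. The corresponding drag force has been known only to second order in the obstacle potential. Within the Gross-Pitaevskii theory we derive its low-velocity form for an obstacle of arbitrary strength and shape, at any Raman coupling for which the stripes are stable. As long as the stripes slide smoothly past the obstacle, the friction coefficient equals the mean square curvature of the static pinning energy times an explicit radiation constant of the two Goldstone modes. We then show that smooth sliding can fail even for a very weak potential. For a thin and wide plate we find a sharp threshold, above which the drag force stays finite as the velocity tends to zero. The stripe phase thus exerts dry friction, although it is superfluid and has no viscosity.
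\end{abstract}

\section{Introduction}
\label{sec:introduction}
A supersolid carries a superflow and at the same time has the rigidity of a crystal. Its macroscopic theory goes back to Andreev and Lifshitz~\cite{Andreev1969}. The two properties compete when a body moves through the system, and Pomeau and Rica~\cite{Pomeau1994} found in a model supersolid that the flow past an obstacle is dissipative even at small speeds.

Bose-Einstein condensates (BECs) with Raman-induced spin-orbit (SO) coupling allow one to study this question microscopically. Their stripe phase has been observed~\cite{Li2017,Putra2020}, and its collective modes have been probed~\cite{Chisholm2026}. The spectrum contains two gapless bands~\cite{Li2013}, which are known analytically at small Raman coupling~\cite{Martone2021}. Supersolid hydrodynamics~\cite{Yoo2010,Hofmann2021} has recently been adapted to the anisotropic sound of striped gases~\cite{Poli2026,Cook2026}.

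The drag force in the stripe phase was calculated by Martone and Shlyapnikov~\cite{Martone2018} with the linear-response method of Ref.~\cite{Astrakharchik2004}, that is, in the Born approximation. For a slow pointlike impurity with scattering length $b$ they obtained
\begin{equation}
F_x\approx-\frac{16\pi\hbar^2k_1^2b^2\bar n|\tilde f_1|^2}{m^2}\,\frac{v_x}{c_1^2-v_y^2}\,,\qquad
F_y\approx F_x\,\frac{v_xv_y}{c_1^2-v_y^2}\,.
\label{eq:MS}
\end{equation}
Here $x$ is normal to the stripes, $2k_1$ is their wave vector, $\bar n$ is the mean density, and $c_1$ is the lower sound velocity. Equation~(\ref{eq:MS}) retains one band and one harmonic of the density modulation, neglects the anisotropy of sound, and contains an undetermined coefficient $|\tilde f_1|^2$. To our knowledge it is still the best available result. Strong obstacles have been simulated in the plane-wave phase~\cite{Kato2017}, and the polaron in a dipolar supersolid has been treated with a linear coupling to the Bogoliubov modes~\cite{Simons2024}.

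In this paper we go beyond the Born approximation. We first derive a low-velocity law, Eq.~(\ref{eq:main}), that has none of the above restrictions and holds whenever the condensate can follow the obstacle through stable stationary states. We then show that this need not be possible. Above a threshold in the size of a weak plate-shaped obstacle, the drag force does not vanish with the velocity. The first result is obtained by matched asymptotic expansions of the Gross-Pitaevskii (GP) equation. The second is proved for the equation to which the GP theory reduces for a wide plate.

We use two ideas from other fields. The damping of a local force by emission of long elastic waves is familiar from surface physics~\cite{Persson1985}, and underlies weak-coupling theories of sliding friction~\cite{Panizon2018,Riva2025}. The link between elastic multistability and dry friction is due to Prandtl~\cite{Prandtl1928}, and is the basis of the strong-pinning theory of vortex lattices~\cite{Labusch1969,Blatter2004,Thomann2012}. That theory describes an overdamped medium. Our dynamics is conservative, so the loss of the stored energy has to be established rather than assumed.

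Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:stripe} gives the response of the stripes to a slowly varying force. The drag law is presented in Sec.~\ref{sec:drag} and dry friction in Sec.~\ref{sec:dry}. Section~\ref{sec:conclusions} contains our conclusions. The longer derivations are collected in three appendices.

\section{The model}
\label{sec:model}
We study an infinite three-dimensional two-component BEC at zero temperature, with zero Raman detuning and equal intraspecies interactions. Its wavefunction obeys
\begin{equation}
i\hbar\partial_t\Psi=\left[h_{\mathrm{SO}}-\mu+U(\mathbf r-\mathbf vt)+g_{dd}n+g_{ss}s_z\sigma_z\right]\Psi\,,
\label{eq:GP}
\end{equation}
where $n=\Psi^\dagger\Psi$, $s_z=\Psi^\dagger\sigma_z\Psi$, the couplings $g_{dd}$ and $g_{ss}$ are positive, and
\begin{equation}
h_{\mathrm{SO}}=-\frac{\hbar^2}{2m}\left(D^2+\nabla_\perp^2\right)+\frac{\hbar\Omega_R}{2}\,\sigma_x\,,\qquad D=\partial_x-ik_R\sigma_z\,.
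\end{equation}
The Raman coupling is $\hbar\Omega_R$, the recoil energy is $E_R=\hbar^2k_R^2/2m$, and $\perp$ refers to the $y$-$z$ plane. The obstacle potential $U$ is spin independent and has a finite range. It need not be weak or symmetric.

The force on the obstacle is $\mathbf F=\int d^3r\,n\nabla U$. Let $H$, $N$, and $\mathbf P$ be the energy, particle number, and canonical momentum of the gas. The quantity $\mathcal K=H-\mu N-\mathbf v_\perp\cdot\mathbf P$ generates the dynamics in the frame moving along the stripes with velocity $\mathbf v_\perp$. In this frame time enters only through the obstacle coordinate $X=v_xt$. Equation~(\ref{eq:GP}) gives the exact balance laws
\begin{equation}
\dot{\mathcal K}=-F_xv_x\,,\qquad \dot{\mathbf P}_\perp=-\mathbf F_\perp\,.
\label{eq:balance}
\end{equation}

\section{The stripe phase at long wavelengths}
\label{sec:stripe}
The stripe wavefunction $\Psi_0(x)$ changes sign under a translation by $d=\pi/k_1$, so that the density $n_0(x)$ has period $d$. An overbar will denote the average over a period. One can choose $\Psi_0=\sigma_x\Psi_0^*$~\cite{Li2013,Martone2018}, and we call spinors with this property real. The operators $D$ and $h_{\mathrm{SO}}$ preserve reality, and the scalar product of two real spinors is a real number.

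Setting $\Psi=\Psi_0+\psi_++i\psi_-$ with real $\psi_\pm$ and linearizing Eq.~(\ref{eq:GP}) at $U=0$, we get $\hbar\dot\psi_\pm=\pm L_\mp\psi_\mp$, where
\begin{align}
L_+&=h_{\mathrm{SO}}-\mu+g_{dd}n_0+2g_{dd}\Psi_0\Psi_0^\dagger\,,\\
L_-&=h_{\mathrm{SO}}-\mu+g_{dd}n_0+2g_{ss}\sigma_z\Psi_0\Psi_0^\dagger\sigma_z\,.
\end{align}
Translational and gauge invariance give the zero modes $L_+\Phi=0$, with $\Phi=-\partial_x\Psi_0$, and $L_-\Psi_0=0$. We consider stable stripes. This means that $L_\pm\geq0$, that there are no other zero modes, and that the stiffnesses $B_x$ and $\rho_x$ defined below are positive.

At long wavelengths $\psi_+\approx u\Phi$ and $\psi_-\approx\phi\Psi_0$, where $u$ is the displacement of the stripes and $\phi$ is the condensate phase. In the presence of a force density $f$ acting on the stripes, these fields have the Lagrangian density (see Appendix~A)
\begin{equation}
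\begin{split}
\mathcal L={}&\tfrac12\left[M\dot u^2-B_x(\partial_xu)^2-B_\perp(\nabla_\perp u)^2\right]+\gamma\dot\phi\,\partial_xu+fu\\
&+\tfrac12\left[\chi\dot\phi^2-\rho_x(\partial_x\phi)^2-\rho_\perp(\nabla_\perp\phi)^2\right].
\end{split}
\label{eq:L}
\end{equation}
This is the usual form for a striped supersolid~\cite{Yoo2010,Cook2026}. With the notation $(\psi,\psi')_\pm=\overline{\psi^\dagger L_\pm^{-1}\psi'}$, the coefficients are
\begin{equation}
\begin{gathered}
M=2\hbar^2(\Phi,\Phi)_-\,,\qquad \chi=2\hbar^2(\Psi_0,\Psi_0)_+\,,\\
B_\perp=\frac{\hbar^2}{m}\overline{\Phi^\dagger\Phi}\,,\qquad B_x=B_\perp-\frac{2\hbar^4}{m^2}(D\Phi,D\Phi)_+\,,\\
\rho_\perp=\frac{\hbar^2\bar n}{m}\,,\qquad \rho_x=\rho_\perp-\frac{2\hbar^4}{m^2}(D\Psi_0,D\Psi_0)_-\,,\\
\gamma=\frac{2\hbar^3}{m}\left[(\Phi,D\Psi_0)_--(D\Phi,\Psi_0)_+\right].
\end{gathered}
\label{eq:coefficients}
\end{equation}

Let $B(\mathbf k)=B_xk_x^2+B_\perp k_\perp^2$, and define $\rho(\mathbf k)$ in the same way. The retarded response $u=Gf$ is
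\begin{equation}
G(\mathbf k,\omega)=\frac{\rho(\mathbf k)-\chi\omega^2}{[B(\mathbf k)-M\omega^2][\rho(\mathbf k)-\chi\omega^2]-\gamma^2\omega^2k_x^2}
=\frac1M\sum_{\ell=1,2}\frac{Z_\ell}{c_\ell^2k^2-\omega^2}\,,
\label{eq:G}
\end{equation}
with $\omega\to\omega+i0$. The zeros of the denominator define the sound velocities $c_1\leq c_2$, which are even functions of the direction $\hat{\mathbf k}$. The weights are $Z_1=[\rho(\hat{\mathbf k})/\chi-c_1^2]/(c_2^2-c_1^2)$ and $Z_2=1-Z_1$. Both lie between $0$ and $1$, because the denominator is nonpositive at $\omega^2=\rho(\mathbf k)/\chi$.

The medium will enter the drag force through the radiation constant
\begin{equation}
\Gamma(\mathbf v_\perp)=\frac{1}{4\pi M}\left\langle\sum_{\ell=1,2}\frac{Z_\ell}{c_\ell\,(c_\ell-\hat{\mathbf k}\cdot\mathbf v_\perp)^2}\right\rangle,
\label{eq:Gamma}
\end{equation}
where the brackets denote the average over directions. For $\mathbf v_\perp=0$ one finds (see Appendix~A)
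\begin{equation}
\begin{gathered}
\Gamma_0\equiv\Gamma(0)=\frac{\sqrt M}{4\pi B_\perp\sqrt{B_x}}\left[1+\int_1^\infty dw\left(1-\frac{W}{\sqrt{W^2+\gamma^2}}\right)\right],\\
W=w\sqrt{\rho_xM}+\sqrt{B_x\chi+(w^2-1)B_x\rho_\perp M/B_\perp}\,.
\end{gathered}
\label{eq:Gamma0}
\end{equation}

In the limit $\Omega_R\to0$ we have $\Psi_0=\sqrt{\bar n/2}\,(e^{ik_Rx},e^{-ik_Rx})^T$, so that $D\Psi_0=D\Phi=0$ and $L_-\Phi=2g_{ss}\bar n\Phi$. Hence $\gamma=0$ and $B_x=B_\perp=Mc_s^2=\hbar^2k_R^2\bar n/m$, where $c_s=\sqrt{g_{ss}\bar n/m}$ is the spin sound velocity. Equation~(\ref{eq:Gamma}) then becomes
\begin{equation}
\Gamma(\mathbf v_\perp)=\frac{mc_s}{4\pi\hbar^2k_R^2\bar n\,(c_s^2-v_\perp^2)}\,.
\label{eq:Gamma_weak}
\end{equation}

\section{Drag force on an obstacle of arbitrary strength}
\label{sec:drag}
Let us first keep $X$ fixed, and take $\hat{\mathbf k}\cdot\mathbf v_\perp<c_1$ for all directions. Consider a stationary point $\Psi_X$ of $\mathcal K$ that tends to $\Psi_0$ at infinity. It solves the full nonlinear GP equation. We write the force on the obstacle in this state as $F_x=-E'(X)$. By the Hellmann-Feynman theorem, the pinning energy $E(X)$ is the value of $\mathcal K$ up to a constant. It depends on $\mathbf v_\perp$ as a parameter.

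We say that the stripes \emph{slide smoothly} if there is a family $\Psi_X$ with two properties:
\begin{itemize}
\item[(i)] It is smooth in $X$ and repeats after one period, $\Psi_{X+d}(\mathbf r)=-\Psi_X(\mathbf r-d\hat{\mathbf e}_x)$.
\item[(ii)] Each $\Psi_X$ is a nondegenerate minimum, in the sense that the second variation of $\mathcal K$ is nonnegative and has no zero mode decaying at infinity.
\end{itemize}
For small $v_x$ the condensate can follow such a family. As shown in Appendix~B, the time-averaged force in this motion is
\begin{equation}
\begin{aligned}
\bar F_x&=-\Gamma(\mathbf v_\perp)\,\overline{E''(X)^2}\;v_x+o(v_x)\,,\\
\bar{\mathbf F}_\perp&=-\frac12\,\frac{\partial\Gamma}{\partial\mathbf v_\perp}\,\overline{E''(X)^2}\;v_x^2+o(v_x^2)\,.
\end{aligned}
\label{eq:main}
\end{equation}
No expansion in $U$, $\Omega_R$, or $\mathbf v_\perp$ is made here. The emitted waves are much longer than the region distorted by the obstacle. They are therefore sensitive only to the total force $E'(v_xt)$ transmitted to the stripes, and the radiated power is $\Gamma$ times the mean square of its time derivative.

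Equation~(\ref{eq:main}) reduces the drag to a stationary problem. It also shows that the direction of the force is universal: the ratio $\bar{\mathbf F}_\perp/\bar F_x=(v_x/2)\,\partial\ln\Gamma/\partial\mathbf v_\perp$ is independent of the strength and shape of the obstacle. We now evaluate the force in two limits.

For a weak pointlike impurity, $U=g_{\mathrm{imp}}\delta(\mathbf r)$ with $g_{\mathrm{imp}}=2\pi\hbar^2b/m$, first-order perturbation theory gives $E(X)=g_{\mathrm{imp}}n_0(X)$. Writing $n_0=\sum_j\tilde n_je^{2ijk_1x}$, we obtain
\begin{equation}
\bar F_x=-g_{\mathrm{imp}}^2\,\Gamma(\mathbf v_\perp)\sum_{j}(2jk_1)^4|\tilde n_j|^2\;v_x\,.
\label{eq:Born}
\end{equation}
This is the complete low-velocity limit of the problem posed in Ref.~\cite{Martone2018}. It includes both gapless bands, their anisotropy, and all harmonics of the stripes.

The second limit is that of small $\Omega_R$ and arbitrary $U$. At $\Omega_R=0$ one has $\Psi_X=\varphi(\mathbf r-X\hat{\mathbf e}_x)\Psi_0/\sqrt{\bar n}$, where $\varphi$ describes the same obstacle in a one-component BEC with coupling $g_{dd}$. For $\mathbf v_\perp=0$ we take the positive ground state $\varphi$, and condition (ii) is then automatic. Indeed, let $h_\varphi=-\hbar^2\nabla^2/2m+U+g_{dd}\varphi^2-\mu$. The second variation splits into the operators $h_\varphi$ (twice), $h_\varphi+2g_{dd}\varphi^2$, and $h_\varphi+2g_{ss}\varphi^2$. Since $h_\varphi\varphi=0$,
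\[
\int d^3r\,a\,h_\varphi a=\frac{\hbar^2}{2m}\int d^3r\,\varphi^2\,|\nabla(a/\varphi)|^2>0
\]
for any nonzero real $a$ that decays at infinity. Perturbation theory in $\Omega_R$ therefore generates a smoothly sliding family for any obstacle. For $\mathbf v_\perp\neq0$ the same holds as long as the flow at $\Omega_R=0$ satisfies (ii).

The quantities $k_1$ and $\mu$ have no correction linear in $\Omega_R$~\cite{Martone2021}. To first order the pinning energy is thus the expectation value of the Raman term,
\begin{equation}
E(X)=\mathrm{const}+\frac{\hbar\Omega_R}{2}\int d^3r\,\left(|\varphi|^2-\bar n\right)\cos2k_R(x+X)\,.
\end{equation}
Combining this with Eqs.~(\ref{eq:Gamma_weak}) and~(\ref{eq:main}), we find to leading order in $\Omega_R$
\begin{equation}
\bar F_x=-\frac{mc_sk_R^2\Omega_R^2\,|\mathcal N|^2}{2\pi\bar n\,(c_s^2-v_\perp^2)}\,v_x\,,\qquad
\mathcal N=\int d^3r\,\left(|\varphi|^2-\bar n\right)e^{2ik_Rx}\,,
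\label{eq:weak_Raman}
\end{equation}
and $\bar{\mathbf F}_\perp=\bar F_xv_x\mathbf v_\perp/(c_s^2-v_\perp^2)$. For a weak pointlike impurity $\mathcal N=-\bar ng_{\mathrm{imp}}/(2E_R+g_{dd}\bar n)$. We then recover both components of Eq.~(\ref{eq:MS}), with
\begin{equation}
|\tilde f_1|^2=\tfrac12\,mc_s\,\mathcal C^2\,,\qquad \mathcal C=\frac{\hbar\Omega_R}{4E_R+2g_{dd}\bar n}\,,
\end{equation}
where $\mathcal C$ is the contrast of the stripes~\cite{Martone2021}.

As an example outside the Born regime, take an impenetrable sphere of radius $b$ moving along $x$. Let the healing length be much larger than $b$ and $1/k_R$. Then $\varphi=\sqrt{\bar n}\,(1-b/r)$ for $r>b$, and the screening at large $r$ only makes the oscillating integral $\mathcal N$ converge. The radial integration gives $\mathcal N=-(2\pi\bar nb/k_R^2)\,h(2k_Rb)$ and
\begin{equation}
\begin{gathered}
\bar F_x=-\frac{2\pi m\bar nb^2\Omega_R^2}{k_R^2c_s}\,h^2(2k_Rb)\,v_x\,,\\
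h(a)=\frac{\sin a}{2a}+\frac{\cos a}{2}-\frac a2\int_a^\infty dw\,\frac{\sin w}{w}\,.
\end{gathered}
\end{equation}
The pointlike result corresponds to $h(0)=1$. One has $h\approx1-\pi a/4$ at small $a$ and $h\approx a^{-2}\cos a$ at large $a$. A sphere wider than the stripe period thus feels much less drag than Eq.~(\ref{eq:MS}) suggests, and at a sequence of radii the friction coefficient vanishes to order $\Omega_R^2$.

\section{Dry friction on a wide obstacle}
\label{sec:dry}
We now show that smooth sliding can fail. Consider a plate parallel to the stripes that moves along $x$ with speed $v$. Its potential is $V(x)$ for $\mathbf r_\perp$ in a bounded open region $S$ of size $R$, and zero elsewhere. The pinning force grows as $R^2$, whereas the elastic restoring force grows only as $R$. We therefore take $R\to\infty$, keeping fixed $RV(x)$, $Rv$, and the parameters of the gas.

In this limit $u\sim d$ and $\phi\sim1$ vary over distances of order $R$ and times of order $R/c_1$. The strains are of order $1/R$, and the volume integral of the quadratic terms in Eq.~(\ref{eq:L}) is of order $R$. The first-order energy of the plate in the displaced stripes is also of order $R$. It equals
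\begin{equation}
\int_Sd^2r_\perp\,\mathcal V(X-u)\,,\qquad \mathcal V(X)=\int dx\,V(x)\,n_0(x+X)\,.
\end{equation}
All remaining contributions are at most of order $R^0$. They come from the second order in $V$, the coupling of $V$ to derivatives of $u$ and $\phi$, the cubic and higher-gradient terms in the bulk, and the terms $v\partial_x$ that arise when $x$ is measured from the plate. The GP problem thus reduces to
\begin{equation}
\begin{gathered}
u(\mathbf r_\perp,t)=\int_0^tdt'\int_Sd^2r'_\perp\,G(\mathbf r_\perp-\mathbf r'_\perp,t-t')\,\tau(\mathbf r'_\perp,t')\,,\\
\tau=\mathcal V'(vt-u)\,,\qquad F_x=-\int_Sd^2r_\perp\,\tau\,.
\end{gathered}
\label{eq:plate}
\end{equation}
Here $\tau$ is the force per unit area on the stripes, which are undisturbed at $t<0$. From now on, $v\to0$ is understood within Eq.~(\ref{eq:plate}), i.e., as $vR/c_1d\to0$.

We take $\mathcal V(X)=\mathrm{const}+V_0\cos QX$, with $Q=2k_1$ and $V_0>0$. This is exact if $V$ has no Fourier components at the higher harmonics of the stripes, and it holds for any $V$ to leading order in $\Omega_R$. The static response in the plane of the plate is the operator
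\begin{equation}
(\mathcal G\tau)(\mathbf r_\perp)=\frac{1}{4\pi\sqrt{B_xB_\perp}}\int_Sd^2r'_\perp\,\frac{\tau(\mathbf r'_\perp)}{|\mathbf r_\perp-\mathbf r'_\perp|}\,.
\end{equation}
It is compact on $L^2(S)$ and has a positive kernel. Its largest eigenvalue $\lambda$ is therefore simple, with a positive eigenfunction $e$. The analog of the Labusch parameter~\cite{Labusch1969} is
\begin{equation}
\kappa=\lambda V_0Q^2\,.
\end{equation}

The friction law changes exactly at $\kappa=1$. For $\kappa<1$ the map $u\mapsto\mathcal G\mathcal V'(X-u)$ is a contraction, since $\lambda|\mathcal V''|\leq\kappa$. The static solution is then unique, smooth, and periodic in $X$. The second variation $\mathcal G^{-1}+\mathcal V''$ is bounded below by $(1-\kappa)/\lambda$. Hence the stripes slide smoothly, and Eq.~(\ref{eq:main}) applies.

\emph{For $\kappa>1$ there are constants $F_*>0$ and $v_*>0$ such that the solution of Eq.~(\ref{eq:plate}) satisfies}
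\begin{equation}
\liminf_{T\to\infty}\frac1T\int_0^Tdt\,[-F_x(t)]\;\geq\;F_*\qquad\text{for all }0<v<v_*\,.
\label{eq:dry}
\end{equation}
The proof is given in Appendix~C. It shows that a motion which radiates little must stay close to static solutions, and that no continuous path of static solutions carries the plate forward through the stripes. The motion is not assumed to be periodic or to relax after a slip. The proof also covers any smooth periodic $\mathcal V$ that has a maximum with $\lambda|\mathcal V''|>1$.

For a disk of radius $R$ the threshold is easily located. A constant trial function bounds $\lambda$ from below, and the maximum of $\mathcal G1$ bounds it from above:
\begin{equation}
\frac{4}{3\pi}\leq\frac{\lambda\sqrt{B_xB_\perp}}{R}\leq\frac12\,.
\end{equation}
At small Raman coupling $V_0=\bar n\mathcal C|\tilde V|$, where $\tilde V=\int dx\,V(x)e^{2ik_Rx}$. Then $\kappa$ lies between $16/3\pi\approx1.7$ and $2$ times $\mathcal CmR|\tilde V|/\hbar^2$. A small potential is therefore not sufficient for the Born approximation, which also requires $\kappa\ll1$.

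Close to the threshold the force can be calculated explicitly. Most of the energy is emitted when $X$ passes a multiple of $d$, say $X=0$. There $u\approx A(t)e$, with $A\sim|\kappa-1|^{1/2}$, $X\sim|\kappa-1|^{3/2}$, and a long time scale $\sim|\kappa-1|^{-1}$. For slow motion Eq.~(\ref{eq:low_frequency}) of Appendix~A turns Eq.~(\ref{eq:plate}) into $u=\mathcal G\tau-\Gamma_0\int_S\dot\tau$. We expand $\tau\approx V_0Q^2(u-X-Q^2u^3/6)$ and project onto $e$. With $m_j=\int_Se^j$, the leading order is
\begin{equation}
\frac{\Gamma_0m_1^2}{\lambda}\,\dot A=(\kappa-1)m_2A-\frac{Q^2m_4}{6}A^3-m_1vt\,.
\label{eq:amplitude}
\end{equation}
The energy emitted per period is $|\bar F_x|d=\Gamma_0(m_1/\lambda)^2\int dt\,\dot A^2$.

For $\kappa<1$ and $v\to0$, the amplitude follows the zero of the right-hand side of Eq.~(\ref{eq:amplitude}), so that $|\dot A|=m_1v/[(1-\kappa)m_2+Q^2m_4A^2/2]$. At $\kappa=1$ the equation has the scaling $A\propto v^{1/5}$, $t\propto v^{-2/5}$. For $\kappa>1$ the stable branch ends at $A_f=[2(\kappa-1)m_2/Q^2m_4]^{1/2}$, and $A$ jumps to $-2A_f$. The emitted energy is then $1/\lambda$ times the integral of the right-hand side over the jump. Thus, for $v\to0$ and $|\kappa-1|\ll1$,
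\begin{equation}
|\bar F_x|\approx
\begin{cases}
\dfrac{\Gamma_0m_1^3\,v}{\lambda^2\sqrt{2m_2m_4(1-\kappa)}}\,,&\kappa<1\,,\\[12pt]
\mathrm{const}\times v^{4/5}\,,&\kappa=1\,,\\[4pt]
\dfrac{9V_0m_2^2}{2d\,m_4}\,(\kappa-1)^2\,,&\kappa>1\,.
\end{cases}
\label{eq:threshold}
\end{equation}
Equation~(\ref{eq:amplitude}) is the standard Landau equation near the onset of bistability, and the quadratic growth of the dry friction is the same as for pinned vortices~\cite{Blatter2004}. Here, however, the damping coefficient is not a phenomenological input. It is fixed by Eq.~(\ref{eq:Gamma0}).

\section{Conclusions}
\label{sec:conclusions}
We have obtained the low-velocity drag force in the stripe phase without assuming a weak obstacle or a small Raman coupling. For smooth sliding it is given by Eq.~(\ref{eq:main}), in which the obstacle enters only through its pinning energy. The earlier result~(\ref{eq:MS}) is a limiting case, and its coefficient is now explicit. For a wide plate the linear law ends at $\kappa=1$, and beyond this point the force remains finite as $v\to0$. The energy loss per unit time is then at least linear in $v$, rather than quadratic. The conclusion of Ref.~\cite{Martone2018} that slow motion is almost frictionless therefore depends on the size of the moving body.

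Our treatment is a mean-field one and assumes that the emitted sound does not return to the obstacle. It would be interesting to include a trap, and also thermal or quantum creep, which should reduce the dry friction at extremely small speeds. The derivation of Eq.~(\ref{eq:main}) relies on symmetry and on the form of Eq.~(\ref{eq:L}), so we expect it to extend to other three-dimensional supersolids.

\section*{Appendix A: Calculation of the response function}
For a Bloch wave with the factor $e^{i(\mathbf k\cdot\mathbf r-\omega t)}$, the linearized equations read
\begin{equation}
\left(L_\pm-\frac{i\hbar^2k_x}{m}D+\frac{\hbar^2k^2}{2m}\right)\psi_\pm=\pm i\hbar\omega\,\psi_\mp\,.
\end{equation}
We expand in $k$ with $\omega\sim k$, starting from $\psi_+=u\Phi$ and $\psi_-=\phi\Psi_0$. The first corrections are
\begin{equation}
\begin{aligned}
\psi_+^{(1)}&=iL_+^{-1}\left(\hbar\omega\phi\Psi_0+\frac{\hbar^2k_x}{m}uD\Phi\right),\\
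\psi_-^{(1)}&=iL_-^{-1}\left(-\hbar\omega u\Phi+\frac{\hbar^2k_x}{m}\phi D\Psi_0\right).
\end{aligned}
\end{equation}
The sources are orthogonal to the zero modes, because $\Phi^\dagger\Psi_0=-n_0'/2$ and $D$ is antisymmetric on real spinors. Projecting the second-order equations onto $\Phi$ and $\Psi_0$ gives
\begin{equation}
\begin{aligned}
i\hbar\omega\,\overline{\Phi^\dagger\psi_-^{(1)}}&=\frac{i\hbar^2k_x}{m}\,\overline{(D\Phi)^\dagger\psi_+^{(1)}}+\frac{\hbar^2k^2}{2m}\,\overline{\Phi^\dagger\Phi}\,u\,,\\
-i\hbar\omega\,\overline{\Psi_0^\dagger\psi_+^{(1)}}&=\frac{i\hbar^2k_x}{m}\,\overline{(D\Psi_0)^\dagger\psi_-^{(1)}}+\frac{\hbar^2k^2}{2m}\,\bar n\,\phi\,.
\end{aligned}
\end{equation}
With the definitions~(\ref{eq:coefficients}) these become
\[
[B(\mathbf k)-M\omega^2]u+\gamma\omega k_x\phi=0\,,\qquad[\rho(\mathbf k)-\chi\omega^2]\phi+\gamma\omega k_xu=0\,,
\]
which are the equations of motion of Eq.~(\ref{eq:L}) at $f=0$. The normalization of $\mathcal L$ is fixed by the GP energy density of a transverse deformation, $(\hbar^2/2m)\overline{\Phi^\dagger\Phi}\,(\nabla_\perp u)^2$.

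In the time domain, $G(\mathbf k,t)=\sum_\ell Z_\ell\sin(c_\ell kt)/Mc_\ell k$ for $t>0$. Since $Z_\ell$ and $c_\ell$ are even in $\hat{\mathbf k}$, the radial Fourier integral gives
\begin{equation}
G(\mathbf r,t)=-\frac{1}{2\pi M}\left\langle\sum_\ell\frac{Z_\ell}{c_\ell}\,\delta'(c_\ell t-\hat{\mathbf k}\cdot\mathbf r)\right\rangle.
\label{eq:memory}
\end{equation}
The response vanishes for $t>r/\min c_1$, so it has a finite memory. Its first moment is $\int_0^\infty dt\,t\,G=\Gamma_0$, because half of all directions have $\hat{\mathbf k}\cdot\mathbf r>0$. Therefore
\begin{equation}
G(\mathbf r,\omega)=G_0(\mathbf r)+i\omega\Gamma_0+O(\omega^2r)\,,
\label{eq:low_frequency}
\end{equation}
where $G_0\propto1/r$ is the Green function of $\mathcal A=-B_x\partial_x^2-B_\perp\nabla_\perp^2$.

We also need the response in the plane $x=0$, $g(\mathbf k_\perp,\omega)=\int dk_x\,G/2\pi$. At $\omega=is$ we use
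\[
\int_{-\infty}^{\infty}dk\,\frac{b_1k^2+b_0}{a_2k^4+a_1k^2+a_0}=\pi\,\frac{b_1/\sqrt{a_2}+b_0/\sqrt{a_0}}{\sqrt{a_1+2\sqrt{a_0a_2}}}\,.
\]
With $\alpha=B_\perp k_\perp^2+Ms^2$ and $\beta=\rho_\perp k_\perp^2+\chi s^2$, the result is
\begin{equation}
g(\mathbf k_\perp,is)=\frac{1}{2\sqrt{B_x\alpha}}\,\frac{W}{\sqrt{W^2+\gamma^2s^2}}\,,\qquad W=\sqrt{\rho_x\alpha}+\sqrt{B_x\beta}\,.
\label{eq:g}
\end{equation}
Equation~(\ref{eq:low_frequency}) at $r\to0$ implies $s\Gamma_0=\int d^2k_\perp[g(\mathbf k_\perp,0)-g(\mathbf k_\perp,is)]/(2\pi)^2$. We set $s=1$, add and subtract $1/(2\sqrt{B_x\alpha})$ in the integrand, and substitute $\alpha=Mw^2$. This yields Eq.~(\ref{eq:Gamma0}).

\section*{Appendix B: Calculation of the drag force}
Seen from the obstacle, the motion is periodic, with frequencies $\nu_j=2jk_1|v_x|$. The wavelengths of the emitted sound are of order $\Lambda=c_1d/|v_x|$. Let $r_c$ be the distance beyond which $\Psi_X$ is a weakly and slowly distorted stripe pattern. It may be large for a strong obstacle, but it does not depend on $v_x$. We solve Eq.~(\ref{eq:GP}) for $r\ll\Lambda$ and for $r\gg r_c$, and match the solutions in the common region.

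In the inner region we set $\Psi=\Psi_{X(t)}+v_x\Psi^{(1)}+\ldots$. The correction obeys the stationary GP equation linearized around $\Psi_X$, with the source $i\hbar\partial_X\Psi_X$. By condition (ii) there is no decaying zero mode. Hence no solvability condition arises, and $\Psi^{(1)}$ is determined by its behavior at large $r$.

For $r\gg r_c$ the state $\Psi_X$ is described by fields $u$ and $\phi$ that obey the equations of Eq.~(\ref{eq:L}) with $\partial_t\to-\mathbf v_\perp\cdot\nabla$. These equations are elliptic for subsonic $\mathbf v_\perp$. The leading terms decay as $1/r$ and are the fields of two point sources, one coupled to $u$ and one to $\phi$.

The strengths of the sources follow from symmetry. Take a smooth function $\zeta$ equal to $1$ for $r<r_0$ and to $0$ for $r>2r_0$, where $r_0\gg r_c$. The functional $\mathcal K$ is stationary under the variations
\[
\Psi_X\to e^{i\epsilon\zeta}\Psi_X\,,\qquad\Psi_X(\mathbf r)\to\Psi_X(\mathbf r-\epsilon\zeta\hat{\mathbf e}_x)\,.
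\]
In the shell $r_0<r<2r_0$ they add $\epsilon\zeta$ to $\phi$ or to $u$. After integration by parts, this changes $\mathcal K$ by $\epsilon$ times the corresponding enclosed source. In the ball $r<r_0$ the first variation has no effect. The second is equivalent to shifting the obstacle by $-\epsilon$, and it changes $\mathcal K$ by $-\epsilon E'(X)$. The source of $\phi$ is therefore zero, and the source of $u$ is exactly $E'(X)$, however nonlinear the core may be.

The outer solution is the outgoing solution of the linear theory~(\ref{eq:L}) with the same $1/r$ singularity. It is generated by
\begin{equation}
f(\mathbf r,t)=E'(v_xt)\,\delta(\mathbf r-\mathbf vt)\,,\qquad E'(v_xt)=\sum_jf_je^{-i\nu_jt}\,.
\label{eq:source}
\end{equation}
For $r\ll\Lambda$ this field equals the stationary $1/r$ tail plus terms of order $v_xr^0$. The latter supply the boundary condition for $\Psi^{(1)}$, so the matching is consistent. At $r\sim\Lambda$, higher multipoles, dispersion, and the change of the sources due to $\Psi^{(1)}$ give relative corrections of order $r_c/\Lambda$ or smaller. The nonlinear terms involve derivatives of $u$ and $\phi$, which are of order $\Lambda^{-2}$ there.

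We now apply Eq.~(\ref{eq:balance}) to a sphere of radius $\sim\Lambda$ that moves with the obstacle. Its content is periodic in time, so $-\bar F_xv_x$ and $-\bar{\mathbf F}_\perp$ equal the mean outgoing fluxes of $\mathcal K$ and $\mathbf P_\perp$. These are the Noether fluxes of Eq.~(\ref{eq:L}). The linear term $-\hbar\bar n\dot\phi$, omitted from $\mathcal L$, adds only a total time derivative to the flux through a closed surface. The mean fluxes thus equal the rates at which the force~(\ref{eq:source}) feeds the linear field.

By Eq.~(\ref{eq:G}), the squared matrix element of $u$ for the mode $(\ell,\mathbf k)$ is $\hbar Z_\ell/2Mc_\ell k$ per unit volume. The harmonic $j>0$ emits quanta at the rate
\begin{equation}
d\mathcal R=\frac{\pi Z_\ell|f_j|^2}{\hbar Mc_\ell k}\,\delta(c_\ell k-\mathbf k\cdot\mathbf v-\nu_j)\,\frac{d^3k}{(2\pi)^3}\,.
\end{equation}
This expression is exact for a linear field driven by a given force. To leading order we replace $\mathbf v$ by $\mathbf v_\perp$ in the $\delta$ function. Each quantum then has $k=\nu_j/(c_\ell-\hat{\mathbf k}\cdot\mathbf v_\perp)$, and it adds $\hbar\nu_j$ to $\mathcal K$ and $\hbar\mathbf k_\perp$ to $\mathbf P_\perp$. Integration over $k$ gives
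\begin{align}
-\bar F_xv_x&=\sum_{j>0}\frac{2\nu_j^2|f_j|^2}{4\pi M}\left\langle\sum_\ell\frac{Z_\ell}{c_\ell(c_\ell-\hat{\mathbf k}\cdot\mathbf v_\perp)^2}\right\rangle,\\
-\bar{\mathbf F}_\perp&=\sum_{j>0}\frac{2\nu_j^2|f_j|^2}{4\pi M}\left\langle\sum_\ell\frac{Z_\ell\,\hat{\mathbf k}_\perp}{c_\ell(c_\ell-\hat{\mathbf k}\cdot\mathbf v_\perp)^3}\right\rangle,
\end{align}
where $\hat{\mathbf k}_\perp=\mathbf k_\perp/k$. Since $E$ is smooth, the harmonics with $j\gtrsim\Lambda/r_c$, which lie outside the long-wavelength regime, are negligible. Parseval's identity, $2\sum_{j>0}\nu_j^2|f_j|^2=v_x^2\,\overline{E''^2}$, now gives Eq.~(\ref{eq:main}).

As a check, the force can be calculated directly when $\mathbf v_\perp=0$ and $\Psi_X$ is real. The source $i\hbar\partial_X\Psi_X$ then drives only the imaginary part of $\Psi^{(1)}$, which does not change the density to first order. The real part is set by Eq.~(\ref{eq:low_frequency}), according to which the core sees stripes shifted uniformly by $-\Gamma_0E''v_x$. Hence
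\[
F_x\approx-E'(X+\Gamma_0E''v_x)\approx-E'(X)-\Gamma_0E''(X)^2v_x\,,
\]
and the average agrees with Eq.~(\ref{eq:main}).

\section*{Appendix C: Lower bound for the drag force}
Here we prove Eq.~(\ref{eq:dry}). We use dimensionless lengths and times, and set $\tau=0$ outside $S$ and for $t<0$. Note that $|\tau|\leq\max|\mathcal V'|$ for every $v$.

\emph{Properties of the response.} Besides the finite memory~(\ref{eq:memory}), we need two facts about $g$. First, $\omega\,\mathrm{Im}\,g\geq0$ for real $\omega$, because $Z_\ell\geq0$. By Eq.~(\ref{eq:g}), $sg$ is an analytic function of $k_\perp^2/s^2$ near zero, and it is positive there. Continuing to $s=-i\omega$, we see that $\omega\,\mathrm{Im}\,g$ exceeds a positive constant in some open cone $k_\perp<a|\omega|$.

Second, $g(\mathbf k_\perp,\omega+i)$ is bounded and tends to zero as $p=k_\perp+|\omega|\to\infty$. Indeed,
\[
|g(\mathbf k_\perp,\omega+i)|\leq\frac{1}{2\pi M}\sum_\ell\int\frac{dk_x}{\sqrt{1+(c_\ell k+\omega)^2}\,\sqrt{1+(c_\ell k-\omega)^2}}\,.
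\]
For $p\geq1$ and $k_x=pw$, the integrand in $w$ is at most $\mathrm{const}/(1+w^2)$. Along a sequence $p\to\infty$ with $(\mathbf k_\perp,\omega)/p$ convergent, it tends to zero except at the at most four roots of the dispersion relation. Dominated convergence gives the claim. By homogeneity $|g(\mathbf k_\perp,\omega+is)|\leq\mathrm{const}/s$. Equation~(\ref{eq:plate}) is therefore a contraction in $L^2$ with the weight $e^{-st}$ for large $s$, and it has a unique solution.

\emph{Step 1. A small drag implies long intervals without radiation.} The work done up to time $T$ is $\mathcal W(T)=v\int_0^Tdt\int_S\tau$. Since $\partial_t\mathcal V(vt-u)=\tau(v-\dot u)$, it differs by a bounded amount from the energy given to the waves,
\begin{equation}
\int_0^Tdt\int_S\tau\dot u=\int\frac{d\omega\,d^2k_\perp}{(2\pi)^3}\,\omega\,\mathrm{Im}\,g\;|\hat\tau_T|^2\,.
\end{equation}
Here $\hat\tau_T$ is the Fourier transform of $\tau$ cut off at $t=T$. Choose a Schwartz function $\Xi(\mathbf r_\perp,t)$ whose Fourier transform is nonzero exactly in the open cone, and let $q=\Xi*\tau$. The derivatives of $q$ are bounded independently of $v$. Plancherel's theorem and the rapid decay of $\Xi$ give
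\begin{equation}
\int_0^Tdt\int d^2r_\perp\,|q|^2\leq K_1\mathcal W(T)+K_2\,,
\label{eq:q_bound}
\end{equation}
with constants independent of $T$ and $v$.

Suppose that Eq.~(\ref{eq:dry}) is false. Then there are speeds $v_j\to0$ for which $F_j=\liminf_T\mathcal W(T)/v_jT\to0$. Fix an integer $J$, to be chosen in Step~3. Divide the time axis into intervals in which $X$ advances by $2(J+1)d$. By Eq.~(\ref{eq:q_bound}) there is such an interval $I_j$, starting later than $t=j$, on which the integral of $|q|^2$ is at most $2(J+1)dK_1F_j+1/j$. The bound on the derivatives then implies $\sup_{I_j}|q|\to0$. Since $\mathcal V$ is periodic, we may relabel $X$ so that $|X|\leq(J+1)d$ on $I_j$.

\emph{Step 2. On these intervals the solution is almost static.} Take any times $t_j\in I_j$ with $|X(t_j)|\leq Jd$, and shift the origin of time to $t_j$. Along a subsequence, $X(t_j)\to X_*$ and the bounded functions $\tau_j$ converge weakly-$*$ to some $\tau_*$. The ends of $I_j$ recede to infinity, so $\Xi*\tau_*=0$ at all times. Thus $\hat\tau_*$ vanishes in the cone. As $S$ is bounded, $\hat\tau_*$ is analytic in $\mathbf k_\perp$, and it must vanish for all $\omega\neq0$. A bounded function with this property is independent of time.

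Because of the finite memory, $u_j$ on $0\leq t\leq1$ depends only on $\tau_j$ in a fixed bounded time interval. The Fourier transforms of $e^{-t}\tau_j$, restricted to that interval, converge locally uniformly and are bounded in $L^2$. Since $g(\mathbf k_\perp,\omega+i)\to0$ at infinity, $u_j$ converges strongly in $L^2(S\times[0,1])$, and the limit is $u_*=\mathcal G\tau_*$. We can therefore pass to the limit in the nonlinearity and get $\tau_*=\mathcal V'(X_*-u_*)$.

Let $\Sigma$ be the set of static pairs $(X,u)$, with $u=\mathcal G\mathcal V'(X-u)$ and $|X|\leq Jd$. The times $t_j$ were arbitrary. Hence the continuous curves
\begin{equation}
t\mapsto\left(X(t),\ \int_0^1dt'\,u_j(\cdot,t+t')\right),\qquad|X(t)|\leq Jd\,,
\label{eq:curve}
\end{equation}
approach $\Sigma$ uniformly in $\mathbb R\times L^2(S)$ as $j\to\infty$.

\emph{Step 3. Such curves cannot exist for $\kappa>1$.} We extend $e$ and the static solutions to all of space by means of $G_0$. Potentials of uniformly bounded densities on $S$ are bounded, equicontinuous, and decay uniformly. Therefore $\Sigma$ is compact, and convergence in $\Sigma$ implies uniform convergence in space. The function $\theta=X-u$ obeys $\mathcal A\theta=-\delta(x)1_S\mathcal V'(\theta)$, where $1_S$ is the indicator of $S$, and it tends to $X$ at infinity.

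Define the barrier $\theta_b=\eta-\epsilon e$. The function $e$ is continuous and strictly positive on the closure $\bar S$. Also, $\pm\mathcal V'(\mp\epsilon e)=\kappa\epsilon e/\lambda+O(\epsilon^2)$. Since $\kappa>1$, we can choose first $\epsilon>0$ and then $\eta>0$ so small that
\begin{equation}
\theta_b<0\,,\qquad\pm\mathcal V'(\pm\theta_b)>\epsilon e/\lambda\qquad\text{on }\bar S\,.
\label{eq:barrier}
\end{equation}
We fix $J$ so that $Jd$ exceeds $\sup|\theta_b|+\sup|u|$ for all static solutions.

Let $\Sigma_-$ be the part of $\Sigma$ with $X\leq\eta/2$, and let $Y_-\subset\Sigma_-$ be the closed subset in which $\theta\leq\theta_b$ everywhere. For a solution in $Y_-$,
\[
\mathcal A(\theta_b-\theta)=\delta(x)\,1_S\left[\mathcal V'(\theta)-\epsilon e/\lambda\right].
\]
By Eq.~(\ref{eq:barrier}), the right-hand side is nonnegative near any zero of $\theta_b-\theta$. The strong minimum principle then makes the set of zeros open as well as closed. At infinity $\theta_b-\theta\to\eta-X>0$, so this set is empty. Thus $\theta_b-\theta$ has a positive lower bound, and $Y_-$ is also open in $\Sigma_-$. By compactness, $Y_-$ is at a positive distance from the rest of $\Sigma_-$.

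All static solutions with $X=-Jd$ belong to $Y_-$. For large $j$ the curve~(\ref{eq:curve}) therefore starts near $Y_-$. It is continuous and stays near $\Sigma_-$ up to $X=0$, so its point at $X=0$ approaches $Y_-$.

Now run the same argument backward from $X=Jd$, using the lower sign in Eq.~(\ref{eq:barrier}). It shows that the same point approaches the set $Y_+$ of static solutions with $X\geq-\eta/2$ and $\theta\geq-\theta_b$. But $\theta<0$ on $S$ in $Y_-$, and $\theta>0$ on $S$ in $Y_+$. These compact sets are disjoint and hence a positive distance apart. This contradiction proves Eq.~(\ref{eq:dry}).

The idea of Step~2, that a small radiated energy forces a field toward static states, was used for a particle coupled to a wave field in Ref.~\cite{Komech1997}.

\end{document}
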